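\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\mathrm{d}}

\title[Global stability with one internal measurement]{Global stability of coupled-physics inverse problems with one internal measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a conductivity $\sigma$ from one functional $\sigma|\nabla u|^p$, where $\nabla\cdot\sigma\nabla u=0$ in $\Omega$ and $u|_{\bo}=f$. For every $p>0$ we prove conditional H\"older stability with exponents arbitrarily close to one. The conductivities need not be close to each other, and $u$ may have critical points. If $p\le1$, or if the dimension is two, the estimate holds if and only if $\nabla u$ has no zero of infinite order on $\bo$. For $p>1$ the data must include $\sigma|_{\bo}$, and in dimensions $n\ge3$ we impose a condition on the critical points which holds for generic $f$. When there are no critical points we find the optimal exponent for every $p$.
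\end{abstract}

\maketitle

\section{Introduction}

Coupled-physics imaging methods use one kind of wave to locate, with high resolution, the effect of a second one which is sensitive to the properties of the tissue. A first step turns the measurements into a function given inside the body. A second step, which is the one studied here, recovers a coefficient from that function. In current density impedance imaging (CDII) the function is $\sigma|\nabla u|$, where $\sigma$ is the conductivity and $u$ is the electric potential. In ultrasound modulated electrical impedance tomography (UMEIT) it is the power density $\sigma|\nabla u|^2$. Both belong to the family $\sigma|\nabla u|^p$, $p>0$. The problem is elliptic for $p<1$, degenerate elliptic for $p=1$, and hyperbolic for $p>1$; see \cite{KS,Bal,MS}.

Montalto and Stefanov \cite[Theorem 1.2]{MS} proved conditional stability for this problem with any H\"older exponent $\theta<1$, under an a priori bound in $H^s$ with $s$ large. Their theorem has three restrictions: $p\le1$, the conductivities are close in $C^2$, and the reference potential has no critical points. Their proof also uses that the conductivities agree on the boundary. The restriction on critical points is a serious one, since in three dimensions no boundary value excludes them for all conductivities \cite{ABD}.

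In this paper we prove an estimate of the same strength which is global, allows critical points, and covers all $p>0$. We do not linearize. For $p\le1$ we combine a monotonicity inequality with a Poincar\'e inequality along the level sets of the potential, which we obtain from a stream function and which holds whatever the critical set is. For $p>1$ we use the potential as a time function in an energy estimate. The weight in that estimate drops by a large factor at each critical level, and this lets us absorb the contribution of the critical set.

For $p=1$, uniqueness goes back to Nachman, Tamasan and Timonov \cite{NTT}. Montalto and Tamasan \cite{MT} proved H\"older estimates, also with partial data, in terms of a component of the current rather than its length. The closest global result is due to Lopez and Moradifam \cite{LM}. For $n=2,3$, non-vanishing currents and $C^2$ conductivities, and under assumptions on the level sets, they bound the $L^1$ error in $\sigma$ by the power $1/4$ of the $L^\infty$ error in the data. For $p=2$, Bal \cite{Bal} derived a wave equation for the difference of two potentials. Assuming non-vanishing gradients and known Cauchy data, he proved uniqueness and stability in the domain of influence of the space-like part of $\bo$, and in all of $\Omega$ for special geometries or boundary values. We start from an equation of the same kind. The loss of ellipticity in the linearized problem is analyzed in \cite{KS,BHK}. The use of unique continuation to divide by a vanishing factor appears, for other coupled-physics problems, in \cite{Al,CT}.

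\subsection{Main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary, and let $p>0$. \emph{When $p=1$ we always assume that $\bo$ is connected.} Fix a non-constant $f\in C^\infty(\bo)$. For a positive conductivity $\sigma$, let $u$ solve
\begin{equation}\label{eq:bvp}
\nabla\cdot\sigma\nabla u=0\quad\text{in }\Omega,\qquad u|_{\bo}=f,
\end{equation}
and set $F(\sigma)=\sigma|\nabla u|^p$. Fix a positive $\sigma_0\in C^\infty(\clo)$, with potential $u_0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and measure the error in the data by
\[
\delta=\delta(\sigma)=
\begin{cases}
\|F(\sigma)-F(\sigma_0)\|, & 0<p\le1,\\
\|F(\sigma)-F(\sigma_0)\|+\|\sigma-\sigma_0\|_{L^2(\bo)}, & p>1.
\end{cases}
\]
Neither the connectedness of $\bo$ for $p=1$ nor the boundary term for $p>1$ can be dropped; see Examples \ref{ex:shell} and \ref{ex:radial}. For an integer $s>n/2+1$ and for $M>\max\{\|\sigma_0\|_{H^s(\Omega)},\max 1/\sigma_0\}$, the a priori class is
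\[
\A_s(M)=\{\sigma:\ \sigma\ge 1/M,\ \|\sigma\|_{H^s(\Omega)}\le M\}.
\]
Our first theorem gives the best exponent when there are no critical points.

\begin{theorem}[Optimal stability without critical points]\label{thm:sharp}
Assume that $\nabla u_0\ne0$ in $\clo$. For all $s$ and $M$ as above there is $C>0$ such that
\begin{equation}\label{eq:holder}
\|\sigma-\sigma_0\|\le C\delta(\sigma)^\theta\qquad\text{for all }\sigma\in\A_s(M),
\end{equation}
where
\begin{itemize}
\item Case $0<p<1$: $\theta=1$;
\item Case $p=1$: $\theta=s/(s+2)$;
\item Case $p>1$: $\theta=s/(s+1)$.
\end{itemize}
In each case \eqref{eq:holder} is false for every larger $\theta$.
\end{theorem}

To include critical points we use two conditions on $u_0$. The first says that $\nabla u_0$ has no zero of infinite order: for some integer $N\ge0$,
\begin{equation}\label{H1}
\sum_{1\le|\alpha|\le N+1}|\partial^\alpha u_0|>0\quad\text{in }\clo. \tag{H1}
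\end{equation}
A non-constant solution of \eqref{eq:bvp} with smooth $\sigma$ cannot have an interior critical point of infinite order \cite{Ar}. So \eqref{H1} restricts only the behavior on $\bo$. It holds, for every $\sigma_0$, if there is no point at which all the derivatives of $f$ of positive order vanish. The second condition is that, for some finite non-empty set $T\subset\R$ and some $C_0>0$,
\begin{equation}\label{H2}
\dist(u_0,T)\,\big(|\nabla u_0|+|\nabla^2u_0|\big)\le C_0|\nabla u_0|^2\quad\text{in }\clo. \tag{H2}
\end{equation}
In the plane \eqref{H2} follows from \eqref{H1}. In any dimension both hold when the critical points are non-degenerate, and hence for an open dense set of $f$; see Proposition \ref{prop:generic}. Our main result is the following.

\begin{theorem}[Global stability with critical points]\label{thm:main}
Let $p>0$ and assume \eqref{H1}. If $p>1$ and $n\ge3$, assume also \eqref{H2}. There are $\ell\ge0$ and $s_0$, depending only on $\Omega,p,\sigma_0,f$, such that for every integer $s\ge s_0$ and every $M$ there is $C>0$ with
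\begin{equation}\label{eq:main}
\|\sigma-\sigma_0\|\le C\delta(\sigma)^{s/(s+\ell)}\qquad\text{for all }\sigma\in\A_s(M).
\end{equation}
In particular, \eqref{eq:holder} holds with any given $\theta<1$ if $s$ is large. One can take $\ell=N$ for $p<1$, and $\ell=4N+2$ for $p=1$.

Conversely, if \eqref{H1} fails, then \eqref{eq:holder} is false for all $\theta>0$, $s$ and $M$.
\end{theorem}

\begin{remark}
For $p\le1$, and for all $p$ when $n=2$, Theorem \ref{thm:main} decides completely when H\"older stability holds. For $p>1$ and $n\ge3$ it does not, because we do not know whether \eqref{H2} can be removed. That condition fails, for instance, for $u_0=x_1x_2+x_3^3-3x_1^2x_3$ near the origin. We also do not claim that $\ell$ is optimal when there are critical points. For $p>1$ the constant $C$ comes in part from a compactness argument.
\end{remark}

\begin{remark}
The proof of the estimates in Theorem \ref{thm:sharp} needs only $\sigma_0\in H^s(\Omega)$ and $f\in H^{s+1/2}(\bo)$. For $p<1$ it uses no derivatives of $\sigma$. For $p=1$ it uses only bounds on $\sigma$, $1/\sigma$ and $\|u\|_{H^{s+1}(\Omega)}$, for any integer $s\ge1$. Thus a $C^2$ bound on $\sigma$, as in \cite{LM}, gives the exponent $1/2$, in $L^2$ norms and in every dimension.
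\end{remark}

\section{The difference of two measurements}\label{sec:diff}

Throughout the paper we write
\[
h=\sigma-\sigma_0,\quad v=u-u_0,\quad b=F(\sigma)-F(\sigma_0),\quad r=|\nabla u|,\quad r_0=|\nabla u_0|.
\]
Where $r_0>0$ we set $\omega=\nabla u_0/r_0$ and $\Pi_\perp=\Id-\omega\otimes\omega$; elsewhere $\Pi_\perp=\Id$. The outer unit normal $\nu$ is extended smoothly to $\clo$ with $|\nu|\le1$. Functions on $\Omega$ are extended to $\R^n$, when needed, by an operator bounded on all the Sobolev spaces. The constants $c,C>0$ may change from line to line and may depend on $\Omega,p,\sigma_0,f,s,M$, but not on $\sigma$.

For $\sigma\in\A_s(M)$ we have $\Delta u=-\nabla\log\sigma\cdot\nabla u$. Multiplication by $\nabla\log\sigma\in H^{s-1}$ is bounded on $H^k$ for $0\le k\le s-1$, since $s-1>n/2$. Elliptic regularity \cite{GT} and Sobolev embedding therefore give
\begin{equation}\label{eq:apriori}
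\|\sigma\|_{C^1(\clo)}+\|u\|_{H^{s+1}(\Omega)}+\|u\|_{C^2(\clo)}\le C.
\end{equation}
In particular $\delta\le C$. From $\nabla\cdot\sigma_0\nabla v=-\nabla\cdot(h\nabla u)$, $v|_{\bo}=0$, and interpolation, we get
\begin{equation}\label{eq:forward}
\|v\|_{H^1(\Omega)}\le C\|h\|,\qquad \|v\|_{H^2(\Omega)}\le C\|h\|_{H^1(\Omega)}\le C\|h\|^{1-1/s}.
\end{equation}
We will pass from $v$ back to $h$ through the identity
\begin{equation}\label{eq:h}
r_0^p\,h=b-\sigma(r^p-r_0^p).
\end{equation}

\subsection*{Decomposition of the difference of the currents}
The field $\sigma\nabla u-\sigma_0\nabla u_0$ is divergence free. The next two propositions express this fact in terms of $b$ and $v$. For $p<1$ the first one is the usual monotonicity of the $(2-p)$-Laplacian. For $p=1$ it refines an inequality of \cite[Section 2]{LM}; we keep the factor $|\nabla v|$ on the right, which is what leads to exponents close to one.

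\begin{proposition}\label{prop:mono}
Let $0<p\le1$, and let $\sigma$ be measurable with $1/\mu\le\sigma,\sigma_0\le\mu$. Then, with $C$ depending on $\mu$,
\begin{equation}\label{eq:rh}
\|r_0h\|\le C(\|b\|+\|\nabla v\|).
\end{equation}
Moreover,
\begin{itemize}
\item Case $0<p<1$: $\|\nabla v\|\le C\|b\|$;
\item Case $p=1$: $\|\Pi_\perp\nabla v\|^2\le C\|b\|\,\|\nabla v\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Multiplying \eqref{eq:h} by $r_0^{1-p}$ and using $r_0^{1-p}|r^p-r_0^p|\le|r-r_0|$ gives \eqref{eq:rh}. Let $D=rr_0-\nabla u\cdot\nabla u_0\ge0$. Then $|\nabla v|^2=(r-r_0)^2+2D$, and
\begin{equation}\label{eq:split}
(\sigma\nabla u-\sigma_0\nabla u_0)\cdot\nabla v=(\sigma r-\sigma_0r_0)(r-r_0)+(\sigma+\sigma_0)D.
\end{equation}
If $r>r_0$, the concavity of $\tau\mapsto\tau^{1-p}$ gives
\[
\sigma r-\sigma_0r_0=\sigma r^p(r^{1-p}-r_0^{1-p})+br_0^{1-p}\ge(1-p)\sigma(r-r_0)-|b|r_0^{1-p}.
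\]
If $r<r_0$ we exchange the two conductivities. In both cases the first term on the right of \eqref{eq:split} is at least $\mu^{-1}(1-p)(r-r_0)^2-r_0^{1-p}|b||\nabla v|$. The left side of \eqref{eq:split} has integral zero, so
\begin{equation}\label{eq:mono}
\int_\Omega\big((1-p)(r-r_0)^2+2D\big)\,\d x\le C\|b\|\,\|\nabla v\|.
\end{equation}
This settles the case $p<1$.

Let $p=1$. Where $r_0>0$ and $r\le2\mu^2r_0$,
\[
|\Pi_\perp\nabla v|^2=|\Pi_\perp\nabla u|^2=(r-\omega\cdot\nabla u)(r+\omega\cdot\nabla u)\le 2rD/r_0\le4\mu^2D.
\]
Where $r>2\mu^2r_0$ we have $b\ge r/(2\mu)$, hence $|\nabla v|\le2r\le4\mu b$. At the remaining points $\nabla v=0$. Thus $|\Pi_\perp\nabla v|^2\le C(D+|b||\nabla v|)$, and \eqref{eq:mono} completes the proof.
\end{proof}

Now let $p>1$ and $A(\xi)=|\xi|^{-p}\xi$, so that $\sigma\nabla u=F(\sigma)A(\nabla u)$. The Jacobian matrix $A'$ is symmetric and homogeneous of degree $-p$. On the set where $|\nabla v|<r_0/2$ we define
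\[
G=-\sigma_0\int_0^1A'\Big(\omega+\tau\frac{\nabla v}{r_0}\Big)\,\d\tau,\qquad Y=bA(\nabla u).
\]
Then $\sigma\nabla u-\sigma_0\nabla u_0=Y-G\nabla v$, and therefore
\begin{equation}\label{eq:wave}
\nabla\cdot G\nabla v=\nabla\cdot Y.
\end{equation}
If $\nabla v=0$, then $G=\sigma_0(p\,\omega\otimes\omega-\Id)$. So \eqref{eq:wave} is a wave equation, with time function $u_0$, as long as $|\nabla v|/r_0$ is small; compare \cite[Section 3]{Bal}. Given $\kappa\in(0,1/4)$, choose $\beta\in C_0^\infty(\R)$ with $|\beta|\le3\kappa$ and $\beta(\tau)=\tau$ for $|\tau|\le2\kappa$. Our multiplier and energy current are
\[
X=\omega-\beta(\omega\cdot\nu)\nu,\qquad Q=(X\cdot\nabla v)\,G\nabla v-\tfrac12(G\nabla v\cdot\nabla v)\,X.
\]
For $\sigma\in\A_s(M)$ the fields $X,Y,Q$ are of class $C^1$ where they are defined.

\begin{proposition}\label{prop:current}
Let $p>1$. There are $\kappa,c_1,C_1>0$, depending only on $\Omega,p,\sigma_0,f$, with the following property. At each point of $\clo$ where $r_0>0$ and $|\nabla v|\le\kappa r_0$,
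\begin{gather}
Q\cdot\omega\ge c_1|\nabla v|^2,\qquad |Q|\le C_1|\nabla v|^2,\label{eq:Qpos}\\
|\nabla\cdot Q-(X\cdot\nabla v)\nabla\cdot Y|\le C_1\Big(1+\frac{|\nabla^2u_0|+|\nabla^2v|}{r_0}\Big)|\nabla v|^2.\label{eq:Qdiv}
\end{gather}
If such a point lies on $\bo$, then also
\begin{equation}\label{eq:Qbd}
|Q\cdot\nu|+|X\cdot\nabla v|\,|Y|\le Cr_0^{2-2p}(b^2+h^2).
\end{equation}
\end{proposition}

\begin{proof}
Replacing $X$ by $\omega$ and $G$ by $\sigma_0(p\,\omega\otimes\omega-\Id)$ turns $Q\cdot\omega$ into
\[
\tfrac12\sigma_0\big((p-1)(\omega\cdot\nabla v)^2+|\Pi_\perp\nabla v|^2\big).
\]
These replacements change $X$ and $G$ by $O(\kappa)$, so \eqref{eq:Qpos} holds once $\kappa$ is fixed small enough. Since $G$ is symmetric, $\nabla\cdot Q-(X\cdot\nabla v)\nabla\cdot G\nabla v$ is a quadratic form in $\nabla v$ whose coefficients are bounded by a constant times $|\nabla X|+|\nabla G|$. Now $X$ and $G$ are smooth functions of $x$, $\omega$ and $\nabla v/r_0$, and these functions do not involve $\sigma$. This and \eqref{eq:wave} give \eqref{eq:Qdiv}.

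On $\bo$ we have $\nabla v=(\partial_\nu v)\nu$, so
\[
X\cdot\nabla v=(X\cdot\nu)\partial_\nu v,\qquad Q\cdot\nu=\tfrac12(X\cdot\nu)(G\nu\cdot\nu)(\partial_\nu v)^2.
\]
Both vanish where $|\omega\cdot\nu|\le2\kappa$, because $X\cdot\nu=0$ there. At the other points we use
\[
r^2-r_0^2=\partial_\nu v\,(2\partial_\nu u_0+\partial_\nu v),\qquad |2\partial_\nu u_0+\partial_\nu v|\ge3\kappa r_0.
\]
Since $r$ and $r_0$ are comparable, this and \eqref{eq:h} yield
\[
|\partial_\nu v|\le C|r-r_0|\le Cr_0^{1-p}|r^p-r_0^p|\le Cr_0^{1-p}(|b|+|h|).
\]
Finally $|Y|\le Cr_0^{1-p}|b|$, and \eqref{eq:Qbd} follows.
\end{proof}

\section{Stability estimates}\label{sec:stab}

We prove one lemma for $p=1$ and two for $p>1$, and then the estimates of both theorems. The first lemma extends the Poincar\'e inequality on level sets of \cite[Lemma 3.1]{MS}. It makes no assumption on the critical points.

\begin{lemma}\label{lem:poincare}
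If $\bo$ is connected, then $\|r_0g\|\le C\|\Pi_\perp\nabla g\|$ for all $g\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Let $J=\sigma_0\nabla u_0$, and let $B$ be a ball containing $\clo$. The set $B\setminus\clo$ is connected and $\int_{\bo}J\cdot\nu=0$. Hence there is a harmonic function $\phi$ in $B\setminus\clo$ with $\partial_\nu\phi=J\cdot\nu$ on $\bo$ and with zero normal derivative on $\partial B$. Extend $J$ by $\nabla\phi$ to $B\setminus\clo$ and by zero outside $B$. The extension is bounded, compactly supported and divergence free in $\R^n$. With $\Phi$ the fundamental solution of $\Delta$, put
\[
\Psi_{ij}=\partial_j\Phi*J_i-\partial_i\Phi*J_j.
\]
The matrix $\Psi$ is bounded and antisymmetric, and $\sum_j\partial_j\Psi_{ij}=J_i$. For $g\in C_0^\infty(\Omega)$,
\[
\int_\Omega\sigma_0r_0^2g^2\,\d x=-\sum_{i,j}\int_\Omega\Psi_{ij}\,\partial_j(g^2\partial_iu_0)\,\d x=-2\sum_{i,j}\int_\Omega g\,\Psi_{ij}\,\partial_iu_0\,\partial_jg\,\d x,
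\]
where the Hessian of $u_0$ dropped out by antisymmetry. For the same reason we may replace $\nabla g$ by $\Pi_\perp\nabla g$ in the last integral. That integral is thus at most $C\|r_0g\|\,\|\Pi_\perp\nabla g\|$, and the lemma follows by density.
\end{proof}

In the next lemma it is essential that the exponent $m$ does not depend on $s$.

\begin{lemma}\label{lem:energy}
Let $p>1$, and assume \eqref{H1} and \eqref{H2}. There is $m>0$, depending only on $\Omega,p,\sigma_0,f$, with the following property. Given $s$, $M$ and $\Lambda\ge1$, there are $C,\epsilon_0>0$ such that if $\sigma\in\A_s(M)$, $t\le\max u_0+1$, $0<\epsilon\le\epsilon_0$, and
\begin{equation}\label{eq:close}
|\nabla v|\le\kappa r_0,\quad|\nabla^2v|\le\Lambda r_0^2\qquad\text{on }S=\{x\in\clo:\ u_0\le t,\ r_0\ge\epsilon\},
\end{equation}
then
\begin{equation}\label{eq:energy}
\int_\Omega(t-u_0)_+|\nabla v|^2\,\d x\le C\epsilon^{-m}\big(\delta\|h\|_{H^1(\Omega)}+\epsilon^{s/(N+1)}\big).
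\end{equation}
The term $\epsilon^{s/(N+1)}$ can be omitted if $2\epsilon\le\min r_0$.
\end{lemma}

\begin{proof}
Write $d(\tau)=\dist(\tau,T)$. The set where $r_0>0$ is dense, so \eqref{H2} implies
\begin{equation}\label{eq:d}
d(u_0)\le C_0r_0\quad\text{in }\clo.
\end{equation}

\emph{Step 1: the weight.} Let $V=1+|\nabla^2u_0|/r_0$. On $S$ we have $d(u_0)V\le C_0r_0$ by \eqref{H2}, and $\epsilon^2V\le r_0(r_0+|\nabla^2u_0|)$. Hence, by \eqref{eq:close}, the right side of \eqref{eq:Qdiv} is at most
\[
C_2\,r_0\Big(\frac1{d(u_0)+\epsilon^2}+\Lambda\Big)|\nabla v|^2\quad\text{on }S,
\]
where $C_2$ depends only on $\Omega,p,\sigma_0,f$. Let $K=\max\{6,2C_2/c_1\}$ and define
\[
\psi(\tau)=K\int_{\min u_0}^\tau\Big(\frac1{d(\tau')+\epsilon^2}+\Lambda\Big)\d\tau',\qquad w=(t-u_0)_+\,e^{-\psi(u_0)}.
\]
With $m_1=4K\,\#T$ we have
\begin{equation}\label{eq:w}
c\,\epsilon^{m_1}\le e^{-\psi(u_0)}\le1,\qquad w\le C,\qquad|\nabla w|\le C\epsilon^{-2}.
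\end{equation}
By \eqref{eq:Qpos}, $\nabla w\cdot Q\le-c_1\psi'(u_0)wr_0|\nabla v|^2$ almost everywhere on $S$. Half of this term absorbs the right side of \eqref{eq:Qdiv}, multiplied by $w$. Since $\psi'\ge2$, we obtain
\begin{equation}\label{eq:pointwise}
\nabla\cdot(wQ)\le-c_1wr_0|\nabla v|^2+w(X\cdot\nabla v)\nabla\cdot Y\quad\text{a.e. on }S.
\end{equation}

\emph{Step 2: integration away from the critical set.} Let $Z=\{x\in\Omega:r_0<2\epsilon\}$ and $\chi=\min\{1,(r_0/\epsilon-1)_+\}$. Then $|\nabla\chi|\le C/\epsilon$, $\chi=1$ outside $Z$, and the Lipschitz function $\chi w$ is supported in $S$. Multiply \eqref{eq:pointwise} by $\chi$ and integrate by parts on both sides. This gives
\begin{equation}\label{eq:int}
c_1\epsilon\int_{\Omega\setminus Z}w|\nabla v|^2\le C\epsilon^{-1}\int_Zw|\nabla v|^2+R_1+R_2,
\end{equation}
where
\[
R_1=-\int_\Omega Y\cdot\nabla(\chi w\,X\cdot\nabla v),\qquad R_2=\int_{\bo}\chi w\big((X\cdot\nabla v)Y-Q\big)\cdot\nu.
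\]
On $S$ we have $|Y|\le C\epsilon^{1-p}|b|$ and $|\nabla X|\le C/\epsilon$. So \eqref{eq:w} and \eqref{eq:forward} give $|R_1|\le C\epsilon^{-p-1}\delta\|h\|_{H^1}$. By \eqref{eq:Qbd},
\[
|R_2|\le C\epsilon^{2-2p}\int_{\bo}\chi w(b^2+h^2).
\]
The trace theorem gives $\int_{\bo}h^2\le C\delta\|h\|_{H^1}$. Next, differentiating \eqref{eq:h} and using $r_0^{p-2}\le C/\epsilon$, we find
\[
|b|+|\nabla b|\le C\epsilon^{-1}\big(|h|+|\nabla h|+|\nabla v|+|\nabla^2v|\big)\quad\text{on }S.
\]
Consequently
\[
\int_{\bo}\chi wb^2=\int_\Omega\nabla\cdot(\chi wb^2\nu)\le C\epsilon^{-2}\int_S|b|(|b|+|\nabla b|)\le C\epsilon^{-3}\delta\|h\|_{H^1}.
\]
Inserting these bounds in \eqref{eq:int}, we arrive at
\begin{equation}\label{eq:step2}
\int_\Omega w|\nabla v|^2\le C\epsilon^{-2}\int_Zw|\nabla v|^2+C\epsilon^{-2p-2}\delta\|h\|_{H^1}.
\end{equation}
If $2\epsilon\le\min r_0$, then $Z$ is empty and the lemma follows from \eqref{eq:w}, with $m=m_1+2p+2$.

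\emph{Step 3: absorbing the critical set.} Define $\lambda$ by $\lambda^{N+1}=\epsilon^{1/2}$. Cover $Z$ by balls $B_i=B(x_i,\lambda)$, where $\{x_i\}$ is a maximal $\lambda$-separated subset of $Z$. Their overlap is bounded in terms of $n$. Let $\epsilon$ be small. By \eqref{eq:d}, and because $T$ is finite and $u_0$ oscillates by $O(\lambda)$ on $B_i$, there is $t_i\in T$ with
\[
|u_0-t_i|\le2C_0\epsilon\quad\text{on }Z\cap B_i.
\]
Since $r_0(x_i)\le\lambda^{N+1}$, Lemma \ref{lem:balls}(b) provides a ball $B_i'\subset B_i\cap\Omega$ of radius $c\lambda$ on which $u_0\le t_i-c\epsilon^{1/2}$. For $x\in Z\cap B_i$ and $y\in B_i'$ we have $u_0(y)<u_0(x)$, and $d(\tau)\le|\tau-t_i|$ gives
\[
\psi(u_0(x))-\psi(u_0(y))\ge K\int_{2C_0\epsilon}^{c\epsilon^{1/2}}\frac{\d\tau}{\tau+\epsilon^2}\ge3\log\frac1\epsilon-C.
\]
Therefore $w(x)\le C\epsilon^3w(y)$. We apply Lemma \ref{lem:extra} to $\nabla v$ and multiply by the supremum of $w$ over $Z\cap B_i$:
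\[
\int_{Z\cap B_i}w|\nabla v|^2\le C\epsilon^3\int_{B_i'}w|\nabla v|^2+C\lambda^{2s}\|v\|^2_{H^{s+1}(B_i)}.
\]
Summing over $i$ and using \eqref{eq:apriori},
\[
\int_Zw|\nabla v|^2\le C\epsilon^3\int_\Omega w|\nabla v|^2+C\epsilon^{s/(N+1)}.
\]
Insert this in \eqref{eq:step2}. For $\epsilon\le\epsilon_0$ the resulting term $C\epsilon\int_\Omega w|\nabla v|^2$ is absorbed by the left side. Then \eqref{eq:w} gives \eqref{eq:energy} with the same $m$.
\end{proof}

We now remove the closeness assumption \eqref{eq:close}. The data determine $\partial_\nu u$ on $\bo$ only up to sign, and the maximum principle will fix that sign.

\begin{lemma}\label{lem:unique}
Let $p>1$. Assume either that $\nabla u_0\neq0$ in $\clo$, or that \eqref{H1} and \eqref{H2} hold and $s>\max\{m(N+1),\,n/2+2N+3\}$. If $\sigma\in\A_s(M)$ and $\delta(\sigma)=0$, then $\sigma=\sigma_0$. Moreover, $\|h\|\to0$ as $\delta\to0$, uniformly for $\sigma\in\A_s(M)$.
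\end{lemma}

\begin{proof}
In the first case \eqref{H1} and \eqref{H2} hold trivially, with $N=0$. Suppose that $\delta=0$ but $v\not\equiv0$, and let
\[
t_*=\inf\{u_0(x):\ x\in\Omega,\ v(x)\ne0\},\qquad W=\{x\in\Omega:\ u_0<t_*\}.
\]
Then $v=0$ on $W$. We claim that
\begin{equation}\label{eq:level}
\nabla v=0\quad\text{on }\{x\in\clo:\ u_0\le t_*\}.
\end{equation}
By the strong maximum principle and \eqref{H1}, $u_0$ has no interior local minimum. So every point of $\Omega$ with $u_0=t_*$ lies in $\overline W$, and $u=t_*$ at such points. Thus $u\ge t_*$ on the boundary of $\{x\in\Omega:u_0>t_*\}$, and the maximum principle shows that $u\ge t_*$ wherever $u_0\ge t_*$. Now \eqref{eq:level} is clear on $\overline W$. Any other point $x$ with $u_0(x)\le t_*$ lies on $\bo$, and $u_0\ge t_*=f(x)$ near it. Then $x$ is a local minimum point of both $u_0$ and $u$, so both normal derivatives are non-positive at $x$. The tangential derivatives agree, and $r=r_0$ on $\bo$ by \eqref{eq:h}. Hence $\nabla v(x)=0$, which proves \eqref{eq:level}.

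Next we find $t>t_*$ and $\Lambda$ for which \eqref{eq:close} holds for all $\epsilon>0$. Since $T$ is finite, for $t$ close to $t_*$ we have $\tau-t_*\le d(\tau)$ for all $\tau\le t$. Let $x\in\clo$ satisfy $u_0(x)\le t$ and $0<r_0(x)<\eta$, with $\eta$ small. (In the first case we take $\eta=\min r_0$, and there are no such points.) By \eqref{eq:d}, $u_0(x)\le t_*+C_0r_0(x)$. Apply Lemma \ref{lem:balls}(b) with $\lambda^{N+1}=C_3r_0(x)$, where $C_3\geq1$ is a large fixed constant. It gives a ball inside $W\cap B(x,\lambda)$, and $v$ vanishes on that ball. Since $v\in H^{s+1}\subset C^{2N+4}$, Taylor's formula at the center of the ball yields
\[
|\nabla v(x)|+|\nabla^2v(x)|\le C\lambda^{2N+2}\le Cr_0(x)^2.
\]
Fix $\eta$ so small that the right side is at most $\kappa r_0(x)$. On the compact set where $r_0\ge\eta$, the second inequality in \eqref{eq:close} holds with a large $\Lambda$. The first holds there too if $t$ is close enough to $t_*$, by \eqref{eq:level} and continuity.

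We apply Lemma \ref{lem:energy} and let $\epsilon\to0$. It follows that $\nabla v=0$ on $\{u_0<t\}$. By the minimum principle the closure of each component of this set meets $\bo$, so $v=0$ on it. This contradicts the definition of $t_*$. Hence $v\equiv0$, and $h=0$ by \eqref{eq:h}.

Finally, let $\sigma_j\in\A_s(M)$ and $\delta(\sigma_j)\to0$. By \eqref{eq:apriori}, a subsequence converges uniformly to some $\sigma\in\A_s(M)$, and the potentials converge in $C^1(\clo)$ to the potential of $\sigma$. Then $\delta(\sigma)=0$, so $\sigma=\sigma_0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of the estimates in Theorems \ref{thm:sharp} and \ref{thm:main}]
In Theorem \ref{thm:sharp} we have $N=0$.

\emph{Case $0<p<1$.} Proposition \ref{prop:mono} gives $\|r_0h\|\le C\delta$. By Lemma \ref{lem:divide}, $\|h\|\le C\delta^{s/(s+N)}$, which is the claim of both theorems.

\emph{Case $p=1$.} Proposition \ref{prop:mono} and Lemma \ref{lem:poincare} give
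\begin{equation}\label{eq:rv}
\|r_0v\|^2\le C\delta\|\nabla v\|.
\end{equation}
By interpolation, \eqref{eq:apriori}, and Lemma \ref{lem:divide} with $k=s+1$,
\[
\|\nabla v\|\le C\|v\|^{s/(s+1)}\le C\|r_0v\|^{s/(s+1+N)}.
\]
Together these yield $\|\nabla v\|\le C\delta^{s/(s+2N+2)}$. The same bound holds for $\|r_0h\|$ by \eqref{eq:rh}. Using Lemma \ref{lem:divide} again, we obtain \eqref{eq:holder} with
\[
\theta=\frac{s}{s+N}\cdot\frac{s}{s+2N+2}.
\]
This equals $s/(s+2)$ if $N=0$, and it is at least $s/(s+4N+2)$ if $s\ge2N+2$.

\emph{Case $p>1$.} Condition \eqref{H2} holds; for $n=2$ this is Proposition \ref{prop:generic}. Let $E=\|h\|$. Since $E\le C$, it suffices to consider small $\delta$, and by Lemma \ref{lem:unique} we may then assume that $E>0$ is as small as we wish. By \eqref{eq:h} and Lemma \ref{lem:divide},
\begin{equation}\label{eq:E}
E^{1+pN/s}\le C\|r_0^ph\|\le C(\delta+\|\nabla v\|).
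\end{equation}
Interpolating between \eqref{eq:apriori} and \eqref{eq:forward} gives $\|v\|_{C^2(\clo)}\le CE^\vartheta$ for some $\vartheta>0$. We can take $\vartheta=1/2$ if $s>n+2$. We use Lemma \ref{lem:energy} with $\Lambda=1$ and $t=\max u_0+1$.

If $\nabla u_0\neq0$ in $\clo$, fix $\epsilon=\min\{\epsilon_0,\frac12\min r_0\}$. Then \eqref{eq:close} holds for small $E$. By \eqref{eq:energy}, \eqref{eq:forward} and \eqref{eq:E},
\[
E^2\le C\delta^2+C\delta E^{1-1/s},
\]
and hence $E\le C\delta^{s/(s+1)}$.

In general, let $\ell=1+2pN+4m(N+1)$. Take $s\ge\max\{\ell,\,20(N+1),\,n+3\}$, large enough for Lemma \ref{lem:unique}, and put
\[
\gamma=4(N+1)/s\le1/5,\qquad\epsilon=E^\gamma.
\]
Then $\|v\|_{C^2(\clo)}\le C\epsilon^{5/2}$, so \eqref{eq:close} holds for small $E$. As $\epsilon^{s/(N+1)}=E^4$, we now get
\[
E^{2+2pN/s}\le C\delta^2+C\delta E^{1-1/s-\gamma m}+CE^{4-\gamma m}.
\]
Since $2pN/s+\gamma m=(\ell-1)/s<1$, the last term is absorbed by the left side for small $E$. Thus either $E^{1+pN/s}\le C\delta$ or $E^{1+\ell/s}\le C\delta$. In both cases \eqref{eq:main} follows.
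\end{proof}

\begin{remark}
If $p\le1$, H\"older stability on compact subsets holds for \emph{every} non-constant $f$. Indeed, Proposition \ref{prop:mono} and \eqref{eq:rv} do not use \eqref{H1}, and \eqref{H1} always holds on a smooth subdomain $\Omega'\Subset\Omega$. Applying Lemma \ref{lem:divide} on $\Omega'$ gives $\|h\|_{L^2(\Omega')}\le C\delta^\theta$ for large $s$, with any $\theta<1$ if $p<1$, and any $\theta<1/2$ if $p=1$.
\end{remark}

\section{Optimality and the hypotheses}\label{sec:opt}

We first prove the negative statements in the two theorems.

\begin{proof}[Proof of optimality in Theorem \ref{thm:sharp}]
For $p<1$, \eqref{eq:h} and \eqref{eq:forward} give $\delta\le C\|h\|$, so no $\theta>1$ is possible. Let $p\ge1$, and set $\ell=2$ if $p=1$ and $\ell=1$ if $p>1$. We use the operator of \cite[Proposition 2.1]{MS},
\[
Lz=-\nabla\cdot\sigma_0\big(\nabla z-p(\omega\cdot\nabla z)\omega\big).
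\]
On a small open set $U\Subset\Omega$ choose a smooth real $\varphi$ with $|\nabla\varphi|^2=p(\omega\cdot\nabla\varphi)^2\neq0$. For $p>1$ this is a local solution of the eikonal equation of a Lorentzian metric. For $p=1$ we take $\varphi=u_0$. Let $0\not\equiv\chi\in C_0^\infty(U)$ be real. Then
\[
L(\chi e^{ik\varphi})=(kg_1+g_0)e^{ik\varphi},
\]
with $g_0,g_1\in C_0^\infty(U)$ independent of $k$. If $p=1$, then $L$ commutes with multiplication by functions of $u_0$, so $g_1=0$. For large $k$ put
\[
z=k^{-s-1}\chi\cos(k\varphi),\qquad\rho=-p\,\frac{\omega\cdot\nabla z}{r_0},\qquad\sigma=\sigma_0(1+\rho).
\]
If $\chi$ is small enough, independently of $k$, then $\sigma\in\A_s(M)$. Moreover $h=0$ on $\bo$, $\|h\|\ge ck^{-s}$, and $|\rho|+|\nabla z|\le Ck^{-s}$. One integration by parts shows that $\|g_je^{ik\varphi}\|_{H^{-1}(\Omega)}\le C/k$, so $\|Lz\|_{H^{-1}(\Omega)}\le Ck^{-s-\ell}$. Since
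\[
\nabla\cdot\sigma\nabla(u_0+z)=-Lz+\nabla\cdot(\sigma_0\rho\nabla z)
\]
and $s\ge\ell$, we conclude that $\|\nabla(u-u_0-z)\|\le Ck^{-s-\ell}$. By the choice of $\rho$,
\[
\sigma|\nabla(u_0+z)|^p=F(\sigma_0)(1+\rho)\big(1-\rho+O(k^{-2s})\big)=F(\sigma_0)+O(k^{-2s}).
\]
Thus $\delta\le Ck^{-s-\ell}$. Letting $k\to\infty$ in \eqref{eq:holder} forces $\theta\le s/(s+\ell)$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
If \eqref{H1} fails for every $N$, then by compactness $\nabla u_0$ vanishes to infinite order at some $x_0\in\bo$. For small $\lambda$ let $x_\lambda=x_0-2\lambda\nu(x_0)$ and
\[
h(x)=\lambda^{s-n/2}\chi\big((x-x_\lambda)/\lambda\big),\qquad 0\not\equiv\chi\in C_0^\infty(B(0,1)).
\]
If $\chi$ is small enough, then $\sigma=\sigma_0+h\in\A_s(M)$. Also $h=0$ on $\bo$ and $\|h\|=c\lambda^s$. On the support of $h$ we have $r_0=O(\lambda^\infty)$. The equation $\nabla\cdot\sigma\nabla v=-\nabla\cdot(h\nabla u_0)$ then gives $\|\nabla v\|=O(\lambda^\infty)$. By \eqref{eq:h}, $|b|\le r_0^p|h|+C|\nabla v|^{\min\{p,1\}}$. Hence $\delta=O(\lambda^\infty)$, and \eqref{eq:holder} fails for every $\theta>0$.
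\end{proof}

Condition \eqref{H1} can indeed fail: take $\sigma_0=1$ and $u_0=\operatorname{Re}\exp(-\zeta^{-1/2})$ on the disc $|\zeta-1|<1$. The next two examples show that our standing assumptions are needed even for uniqueness.

\begin{example}\label{ex:shell}
Let $p=1$, $\Omega=\{1<|x|<2\}\subset\R^3$, $\sigma_0=1$ and $u_0=1/|x|$. Let $\phi$ be smooth with $\phi'>0$ and $\phi(\tau)=\tau$ near $1/2$ and $1$. Then $\sigma=1/\phi'(u_0)$ has potential $\phi(u_0)$, and $F(\sigma)=F(\sigma_0)$. This domain is simply connected. So for $p=1$ and $n\ge3$, the topological hypothesis in \cite{MS} should be understood as connectedness of $\bo$.
\end{example}

\begin{example}\label{ex:radial}
Let $p>1$, $q=1+(n-1)/(p-1)$, $u=|x|^q/q$ and $\sigma=|\nabla u|^{-p}$. Then $\sigma\nabla u=x/|x|^n$ is divergence free away from the origin. The function $u-x_n$ is convex, with a non-degenerate minimum at $(0,\dots,0,1)$. For $\tau$ slightly above the minimum value, $\Omega=\{u-x_n<\tau\}$ is a smooth convex domain whose closure avoids the origin. Take $\sigma_0=1$ and $u_0=x_n+\tau$. Then $u=u_0$ on $\bo$ and $F(\sigma)=F(\sigma_0)=1$, but $\sigma\ne\sigma_0$. That the linearized problem need not be injective for $p=2$ was observed in \cite{Bal}.
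\end{example}

It remains to verify what we claimed about \eqref{H2}. The density argument below is a standard combination of the Runge property and transversality; see \cite{AC} for related results.

\begin{proposition}\label{prop:generic}
If $n=2$, then \eqref{H1} implies \eqref{H2}. If $n\ge2$ and all critical points of $u_0$ in $\clo$ are non-degenerate, then \eqref{H1} and \eqref{H2} hold. For each $\sigma_0$, the latter is the case for an open dense set of $f\in C^\infty(\bo)$.
\end{proposition}

\begin{proof}
Let $x_0\in\clo$ be a zero of $\nabla u_0$ of finite order $k\ge1$. Near $x_0$,
\[
|u_0-u_0(x_0)|\le C|x-x_0|^{k+1},\qquad r_0+|\nabla^2u_0|\le C|x-x_0|^{k-1}.
\]
In both cases of the proposition we also have $r_0\ge c|x-x_0|^k$. For a non-degenerate point this is clear, with $k=1$. For $n=2$ it holds because the leading Taylor term of $u_0-u_0(x_0)$ is a homogeneous harmonic polynomial in two variables. So the critical points are finite in number, and \eqref{H2} holds with any finite non-empty $T$ containing the critical values.

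Non-degeneracy means that $r_0+|\det\nabla^2u_0|>0$ in $\clo$, which is an open condition on $f$. To prove density, extend $\sigma_0$ to a smooth positive function on a closed ball $\overline B$ with $\clo\subset B$. At each $x\in B$, the gradients of the solutions that are smooth in $\overline B$ span $\R^n$. Otherwise some $\xi\ne0$ is orthogonal to all of them. If $\mathcal G$ is the Dirichlet Green function of $B$, then $y\mapsto\xi\cdot\nabla_x\mathcal G(x,y)$ has zero Cauchy data on $\partial B$. By unique continuation it vanishes in $B\setminus\{x\}$, which is incompatible with its singularity at $x$. By compactness there are solutions $u_1,\dots,u_J$ whose gradients span $\R^n$ at every point of $\clo$. The map $(x,a)\mapsto\nabla(u_0+\sum a_ju_j)(x)$ is then a submersion on $\Omega\times\R^J$ and on $\bo\times\R^J$. By the transversality theorem, for almost every $a$ the solution $u_0+\sum a_ju_j$ has no critical points on $\bo$ and only non-degenerate ones in $\Omega$.
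\end{proof}

\appendix

\section{Zeros of finite order}

This appendix contains the three elementary lemmas used to treat the critical set. The first is an inequality of Remez type.

\begin{lemma}\label{lem:extra}
Let $k\ge1$ be an integer and $c>0$. There is $C=C(n,k,c)$ such that, for balls $B'\subset B$ of radii $c\lambda$ and $\lambda$, and for $g\in H^k(B)$,
\[
\|g\|_{L^2(B)}^2\le C\|g\|_{L^2(B')}^2+C\lambda^{2k}\|\nabla^kg\|_{L^2(B)}^2.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. The Poincar\'e inequality gives a polynomial $P$ of degree less than $k$ with $\|g-P\|_{L^2(B)}\le C\|\nabla^kg\|_{L^2(B)}$. By equivalence of norms in finite dimensions, $\|P\|_{L^2(B)}\le C\|P\|_{L^2(B')}$. The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:balls}
Assume \eqref{H1}. There are $c,\lambda_0>0$ such that, for all $x\in\clo$ and $0<\lambda\le\lambda_0$:
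\begin{itemize}
\item[(a)] $B(x,\lambda)\cap\Omega$ contains a ball of radius $c\lambda$ on which $r_0\ge c\lambda^N$;
\item[(b)] if $r_0(x)\le\lambda^{N+1}$, then $B(x,\lambda)\cap\Omega$ contains a ball of radius $c\lambda$ on which $u_0\le u_0(x)-c\lambda^{N+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (a) or (b) fails with $c=1/j$ for sequences $\lambda_j\to0$ and $x_j\to x_*$. Let
\[
\mu_j=\sum_{1\le|\alpha|\le N+1}\lambda_j^{|\alpha|}|\partial^\alpha u_0(x_j)|,\qquad U_j(y)=\frac{u_0(x_j+\lambda_jy)-u_0(x_j)}{\mu_j}.
\]
By \eqref{H1}, $\mu_j\ge c'\lambda_j^{N+1}$ with $c'>0$ fixed. By Taylor's formula, a subsequence of $U_j$ converges in $C^2$ on the closed unit ball to a polynomial $P\not\equiv0$ with $P(0)=0$. Let $B^+=\{|y|<1,\ y\cdot\nu(x_*)<0\}$ if $x_*\in\bo$, and let $B^+$ be any open unit half ball centered at $0$ otherwise. Each compact subset of $B^+$ lies in $(\Omega-x_j)/\lambda_j$ for large $j$.

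Since $P$ is not constant, $\nabla P\ne0$ on some closed ball in $B^+$. Scaling back, we see that (a) holds along the subsequence with a fixed $c$.

In the setting of (b), $|\nabla U_j(0)|\le\lambda_j^{N+2}/\mu_j\to0$, so $\nabla P(0)=0$. The equation for $u_0$ gives $\Delta U_j=O(\lambda_j)$ on compact subsets of $B^+$, so $P$ is harmonic. By Hopf's lemma, $P$ cannot be non-negative in $B^+$. Thus $P<0$ on some closed ball in $B^+$, and (b) holds along the subsequence with a fixed $c$. In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:divide}
Assume \eqref{H1}. For each $q>0$ and each integer $k\ge1$ there is $C>0$ such that
\[
\|g\|\le C\|r_0^qg\|^{\frac{k}{k+qN}}\,\|g\|_{H^k(\Omega)}^{\frac{qN}{k+qN}}\qquad\text{for all }g\in H^k(\Omega).
\]
\end{lemma}

\begin{proof}
For $\lambda\le\lambda_0$, cover $\Omega$ by balls of radius $\lambda$ with centers in $\Omega$ and bounded overlap. In each of them apply Lemma \ref{lem:extra}, with $B'$ given by Lemma \ref{lem:balls}(a). Summing, we get
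\[
\|g\|\le C\lambda^{-qN}\|r_0^qg\|+C\lambda^k\|g\|_{H^k(\Omega)}.
\]
For $g\neq0$ take $\lambda=c\big(\|r_0^qg\|/\|g\|_{H^k(\Omega)}\big)^{1/(k+qN)}$. This is at most $\lambda_0$ if $c$ is small, because $r_0$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} G.~S. Alberti, G.~Bal and M.~Di~Cristo, \emph{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal. \textbf{226} (2017); arXiv:1611.06989.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. IMRN (2022).

\bibitem{Al} G.~Alessandrini, \emph{Global stability for a coupled physics inverse problem}, Inverse Problems \textbf{30} (2014); arXiv:1404.1275.

\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

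\bibitem{Bal} G.~Bal, \emph{Cauchy problem for ultrasound-modulated EIT}, Anal. PDE \textbf{6} (2013), 751--775; arXiv:1201.0972.

\bibitem{BHK} G.~Bal, K.~Hoffmann and K.~Knudsen, \emph{Propagation of singularities for linearised hybrid data impedance tomography}, Inverse Problems \textbf{34} (2018); arXiv:1708.00621.

\bibitem{CT} M.~Choulli and F.~Triki, \emph{New stability estimates for the inverse medium problem with internal data}, SIAM J. Math. Anal. \textbf{47} (2015); arXiv:1511.03091.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{KS} P.~Kuchment and D.~Steinhauer, \emph{Stabilizing inverse problems by internal data}, Inverse Problems \textbf{28} (2012); arXiv:1110.1819.

\bibitem{LM} R.~Lopez and A.~Moradifam, \emph{Stability of current density impedance imaging}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1905.12860.

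\bibitem{MS} C.~Montalto and P.~Stefanov, \emph{Stability of coupled-physics inverse problems with one internal measurement}, Inverse Problems \textbf{29} (2013); arXiv:1306.1978.

\bibitem{MT} C.~Montalto and A.~Tamasan, \emph{Stability in conductivity imaging from partial measurements of one interior current}, Inverse Probl. Imaging \textbf{11} (2017); arXiv:1408.0423.

\bibitem{NTT} A.~Nachman, A.~Tamasan and A.~Timonov, \emph{Recovering the conductivity from a single measurement of interior data}, Inverse Problems \textbf{25} (2009), 035014.

\end{thebibliography}

\end{document}
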